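# A strongly convex domain whose algebra is not isomorphic to the ball algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we construct a domain $D\subset\mathbb C^n$, arbitrarily close to the unit ball in the $C^2$ sense, such that the Banach space $A(D)$ is not isomorphic to a complemented subspace of the ball algebra. Thus strictly pseudoconvex domains of the same dimension can have linearly non-isomorphic algebras. The proof uses a counting estimate for weakly singular integral operators to extract a holomorphic map from an arbitrary complemented embedding.

## 1. Introduction

### 1.1. The statement of the main result

This paper concerns the linear isomorphic classification of the spaces $A(D)$ of functions holomorphic in a bounded domain $D$ and continuous on $\overline D$. At small scales, a strictly pseudoconvex domain with $C^2$ boundary looks like the unit ball $\mathbb B\subset\mathbb C^n$. The basic question for this class is whether $A(D)$ is always isomorphic to $A(\mathbb B)$. We answer it negatively.

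**Theorem 1.1.** *Let $n\ge2$. There are Reinhardt domains $D\subset\mathbb C^n$ with $C^2$ boundary, arbitrarily $C^2$-close to $\mathbb B$, such that $A(D)$ is not isomorphic to a complemented subspace of $A(\mathbb B)$. In particular, $D$ is strongly convex and $A(D)\not\simeq A(\mathbb B)$.*

For $n=1$ there is no such domain, by the Riemann mapping theorem. The second derivatives of our boundaries have a very poor modulus of continuity, and we do not decide the question for $C^\infty$ boundaries.

The idea is as follows. A complemented embedding moves oscillations on $\partial D$ to oscillations on $\partial\mathbb B$. For $n\ge2$, it must preserve their relative scales over long ranges. Rescaling then produces a holomorphic map with finite angular derivative on a large set. We choose $\partial D$ so that no such map exists.

### 1.2. A brief review of previous results

The classification problem goes back to Henkin [6], who distinguished the ball algebra from the bidisk algebra, and to Mityagin and Pełczyński [10], who distinguished it from the disk algebra. See Pełczyński's notes [11]. Bourgain [1] proved that polydisk algebras of different dimensions are not isomorphic. In the opposite direction, Wojtaszczyk [14] showed that the Hardy spaces $H^p$, $1\le p<\infty$, of the ball and of the disk are isomorphic.

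For strictly pseudoconvex domains with $C^2$ boundary, the known results say that $A(D)$ resembles $A(\mathbb B)$. For instance, it has the Dunford–Pettis property, Pełczyński's property (V) and a weakly sequentially complete dual (Saccone [13]). To my knowledge, no two such algebras in the same dimension had been distinguished.

Several ideas below have a history. Hankel-type operators on uniform algebras were studied by Cole and Gamelin [3]. The use of atoms of the measures representing an operator goes back to Kalton [9]. Section 4 adapts the cut-off phenomenon of Janson and Wolff [8], established for the ball by Feldman and Rochberg [4]. Section 5 uses energy increments as in the regularity lemma of Frieze and Kannan [5].

### 1.3. The organization of the paper

Section 2 reduces the theorem to two propositions. Sections 3 and 4 contain the estimates common to both. The propositions are proved in Sections 5 and 6, the latter using a result on holomorphic maps from Section 7.

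## 2. The proof of Theorem 1.1 (modulo two propositions)

### 2.1. The domain

Put $z_l=e^{\zeta_l-2n}$ for $l<n$ and $z_n=e^{-\zeta_n}$. In the coordinates $\zeta=(\zeta',\zeta_n)$ the ball is
$$\operatorname{Re}\zeta_n>\varphi_0(\operatorname{Re}\zeta'),\qquad \varphi_0(x)=-\tfrac12\log\Big(1-\sum e^{2x_l-4n}\Big).$$
We obtain $D$ by replacing $\varphi_0$ with $\varphi=\varphi_0+\chi(x)f(x_1)$. Here $\chi\in C_c^\infty((-1,2)^{n-1})$ equals $1$ near $[0,1]^{n-1}$, and $f$ is constructed as follows.

Section 7 provides a function $\sigma$ on $[0,1]$ with $|\sigma|\le1$ and mean zero. Let $\sigma_G$ be its affine transplant to an interval $G$. Take a non-increasing sequence $\varepsilon_g\to0$ and non-decreasing integers $T_g$, with $\varepsilon_0$ small and $2^{-T_g}\le\varepsilon_g$.

Generation $0$ consists of $[0,1]$. Cut each interval $G$ of generation $g$ into $2^{T_g}$ equal pieces $G'$. From the right end of each piece remove a *gap* of relative length $\varepsilon_g$. The remaining closed intervals form generation $g+1$.

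On the gap of $G'$, let $f''$ be a smooth bump of size at most $2\varepsilon_g$ and integral $\varepsilon_g^2\int_{G'}\sigma_G$. Off the gaps put $f''=0$, and let $f(0)=f'(0)=0$. Then $f\in C^2$ and $\|f\|_{C^2}\lesssim\varepsilon_0$. The integral of $f''$ over each generation interval is zero, so
$$\int_{G'}f''=\varepsilon_g^2\int_{G'}\sigma_G. \tag{2.1}$$

Between generations $g$ and $g+1$, insert the dyadic subintervals of each $G$ of orders $1,\dots,T_g-1$. Number all these families consecutively by *levels* $i$, and call the levels of the generations *marked*. An interval of level $i$ has length $r_i$, and each of its halves contains one interval of level $i+1$. Give it mass $2^{-i}$. This defines a measure on a Cantor set $\mathcal C$. A *cube* is a product of $n-1$ intervals of the same level.

Write boundary points as $\xi=(x,\eta)$, with $\zeta(\xi)=(x,\varphi(x))+i\eta$. Let $\nu$ be the product of the Cantor measures and Lebesgue measure on $X=\mathcal C^{n-1}\times(\mathbb R/2\pi\mathbb Z)^n$.

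### 2.2. Boxes and test functions

Let $D^+$ be the part of $D$ over $[-2,3]^{n-1}$. There $\operatorname{Hess}\varphi\ge4\gamma$ for a fixed $\gamma>0$. Put $\rho(\zeta)=\operatorname{Re}\zeta_n-\varphi(\operatorname{Re}\zeta')$ and, with $v=\zeta-\zeta(\xi)$,
$$S_{\xi,r}(\zeta)=\Big(\frac{v'}r,\frac{v_n-\nabla\varphi(x)\cdot v'}{r^2}\Big),\qquad \tau_\xi(\zeta)=v_n-\nabla\varphi(x)\cdot v'-\gamma\sum_{l<n}v_l^2.$$
The rescalings $S_{\xi,r}$ preserve the form of the domain and the bounds on its Hessian. We have $\operatorname{Re}\tau_\xi\ge\rho+\gamma|v'|^2$. We use the quasi-distance $\operatorname{dist}(\xi,\xi')=|\tau_\xi(\zeta(\xi'))|^{1/2}$, minimized over periods, and the functions
$$a_{\xi,r}=(1+\tau_\xi/r^2)^{-1},\qquad h_{\xi,r}=a_{\xi,r}^{2n+1}.$$

For each cube $I$ of level $i$, with lowest corner $x_I$, choose a maximal family of points $\xi=(x_I,\eta)$ that are $\frac12$-separated after rescaling by $r_i$. Each gives a *box* $Q=1Q$ with centre $\xi$, where $tQ$ is the part of the boundary described by $x\in[0,1]^{n-1}$, $|\eta|\le t$ in the coordinates $S_{\xi,r_i}$. Put $h_Q=h_{\xi,r_i}$. Fix large constants $C_0\ll C_1$ depending on $n$.

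A *test function* at $(\xi,r)$ is a holomorphic function $F$ for which, in the rescaled coordinates on $D^+$,
$$\|F\|_*=\sup\,(|F|+|\nabla F|)(1+|\zeta'|^2+|\zeta_n|)^{2n}<\infty .$$
We regard $F$ as a function on $D^+$ by summing over the periods. Near $\xi$, this changes it by $O(r^{4n}\|F\|_*)$.

On a strictly pseudoconvex $C^2$ domain, the $\bar\partial$-equation for continuous closed $(0,1)$-forms has a bounded linear solution operator into $C(\overline D)$ [7]. Cutting off $F$ in $x$ and solving this equation gives an element of $A(D)$ within $O(r^{4n}\|F\|_*)$ of $F1_{D^+}$. Operators on $A(D)$ are applied to $F$ through this element. Over the boxes of one level, $\sum|h_Q|\lesssim1$.

### 2.3. Windows

Let $J:A(D)\to A(\mathbb B)$ and $P:A(\mathbb B)\to A(D)$ be bounded, with $\|P\|\le1$. Write $\mathbb S=\partial\mathbb B$, with the metric $|1-\langle y,y'\rangle|^{1/2}$. By the Hahn–Banach and measurable selection theorems, there are Borel families of boundary measures such that
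$$P\Phi(\xi)=\int\Phi\,d\mu_\xi,\qquad JF(y)=\int F\,d\beta_y,\qquad \|\mu_\xi\|\le1,\quad\|\beta_y\|\le\|J\|.$$
On $X\times\mathbb S$ put $dM=d\mu_\xi(y)\,d\nu(\xi)$, $m=|M|$ and $M=\theta m$.

For $\Phi\in H^\infty(\mathbb B)$ define
$$M_j(\Phi)=\max_{|w|\le1-4^{-j}}|\Phi(w)|,\qquad \omega(\Phi)=\sum_{j\ge1}2^{-j}M_j(\Phi).$$
Let $q(w)=((1+w_1)/2)^{2n}$.

Consider a point $y_0\in\mathbb S$, a scale $s$, a box $Q_0$ of level $i$ and a finite set $Z\subset X$. Transport everything on $\mathbb B$ by an automorphism sending $(1-s^2)y_0$ to $0$ and $-y_0$ to $-e_1$. On $D$, use the coordinates of $Q_0$. Let $k$ and $k'$ be the marginals on $X$ of $|q|^4m$ and $|q|m$.

Call $k(Q_0)$ the *weight* of these data. When it is positive, normalize $M$ and $\nu$ so that $k(Q_0)=\nu(Q_0)=1$. Level $i+a$ is called *depth* $a$. Put
$$U_R=\{\xi:1/R\le\operatorname{dist}(\xi,Z)\le R\}.$$

**Definition.** These data form a *$(K,K')$-window* if the following conditions hold. The constants $a_K,t_K$ depend only on $K$ and are fixed in Lemma 4.2.

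- **(W1)** $\|J\|\le K$ and $k'(C_1Q_0)\le K$.
- **(W2)** $\#Z\le K'$ and $1\le\operatorname{dist}(C_1Q_0,Z)\le K'$. Also, $\omega(Jh_Q)\le t_K$ for all boxes of depths $0,\dots,a_K$ meeting $C_1Q_0$.
- **(W3)** $k'(U_R)\le K'\log^3R$ for $R\ge2$.

The window is *$\delta$-accurate* if $r_i\le\delta$ and there are a function $\tilde b(\xi,y)$ with $|\tilde b|\le K$ and a constant $b_0$ with $|b_0|\ge1/K$ such that
$$\int_{U_{1/\delta}\times\mathbb S}|JF(y)-\tilde bF(\xi)|\,|q|\,dm\le\delta\|F\|_*, \tag{2.2}$$
$$\Big|\int G|q|^4(\tilde b\,dM-b_0\,dm)\Big|\le\delta\|G\|_{\rm Lip}. \tag{2.3}$$
Here $F$ is any test function and $G$ is any function supported in $U_{1/\delta}\times\mathbb S$. The Lipschitz norm includes the supremum, and is computed separately over each cube of depth $\lceil1/\delta\rceil$.

### 2.4. The two propositions

**Proposition 2.1.** *There is a function $i_1=i_1(K,K',T,\delta,i_0)$, independent of $D,P,J$, with the following property. If $PJ=I$, there are integers $K,K'$ such that the following holds for all sufficiently large $i_0$ and all $\delta>0$. If the generations meeting the levels $[i_0,i_1]$ have common parameters $(\varepsilon,T)$, then there is a $\delta$-accurate $(K,K')$-window whose level lies in $[i_0,i_1-2T]$, at distance at least $\sqrt T$ from all marked levels.*

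**Proposition 2.2.** *Fix $K,K'$. For every sufficiently small $\varepsilon$, and then every sufficiently large $T$, there is $\delta>0$, independent of $D,P,J$, with the following property. If two consecutive generations have parameters $(\varepsilon,T)$, then no $\delta$-accurate $(K,K')$-window has its level in the first of them, at distance at least $\sqrt T$ from all marked levels.*

*Proof of Theorem 1.1.* List the pairs $(K,K')$ of positive integers so that each occurs infinitely often. Construct one block of generations for each entry. Choose $\varepsilon,T,\delta$ by Proposition 2.2, with $\varepsilon$ decreasing to zero, $T$ increasing and $2^{-T}\le\varepsilon$. If the block begins at level $i_0$, keep these parameters beyond level $i_1(K,K',T,\delta,i_0)$.

A complemented embedding of $A(D)$ into $A(\mathbb B)$ gives operators with $PJ=I$ and $\|P\|\le1$. Take $K,K'$ from Proposition 2.1. In a sufficiently late block assigned to this pair, the two propositions contradict each other. ∎

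## 3. Some lemmas about integral operators and annihilating measures

For $\beta$ Lipschitz on $\overline{\mathbb B}$ and $\Phi\in H^\infty(\mathbb B)$, put
$$H_\beta\Phi(z)=\int_{\mathbb B}\frac{\beta(z)-\beta(w)}{(1-\langle z,w\rangle)^{n+1}}\Phi(w)\,dV(w),$$
where $V$ is normalized volume.

**Lemma 3.1.** *The function $H_\beta\Phi$ is continuous on $\overline{\mathbb B}$, the function $\beta\Phi-H_\beta\Phi$ is holomorphic, and $\|H_\beta\Phi\|_\infty\le C_\beta\,\omega(\Phi)$.*

*Proof.* The kernel is $O(|1-\langle z,w\rangle|^{-n-1/2})$. Its absolute integral over the shell $1-|w|\approx4^{-j}$ is $O(2^{-j})$, by [12, 1.4.10]. This gives the bound and the continuity. Finally, $\beta\Phi-H_\beta\Phi$ is the Bergman projection of $\beta\Phi$. ∎

In particular, $H_\beta$ turns bounded pointwise convergence into uniform convergence.

**Lemma 3.2.** *Suppose that $\sum_{a=1}^N|\Phi_a|\le1$ and $N\approx2^{2n\ell}$. Then $\sum_aM_j(\Phi_a)\lesssim2^{2nj}$ and*
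$$\Big(\frac1N\sum_a\omega(\Phi_a)^2\Big)^{1/2}\lesssim2^{-\ell}.$$
*The terms of $\omega$ with $|j-\ell|>L$ contribute $O(2^{-L-\ell})$.*

*Proof.* Apply the submean inequality on a Bergman ball of fixed radius about a point where $M_j(\Phi_a)$ is attained. These balls have volume $\approx4^{-j(n+1)}$ and lie in a shell of volume $\approx4^{-j}$. This proves the first claim.

The quadratic mean of $2^{-j}M_j(\Phi_a)$ is therefore $\lesssim2^{-j}\min(1,2^{n(j-\ell)})$. Since $n\ge2$, this is at most $2^{-\ell-|j-\ell|}$. ∎

Put $L_l=\partial_{\eta_l}+\varphi_{x_l}\partial_{\eta_n}$ and $\Lambda_l=\partial_{x_l}+iL_l$. The fields $\Lambda_l$ are divergence-free and annihilate boundary values of holomorphic functions.

Call $\psi$ *admissible on $Q$* if, in the coordinates of $Q$, it has the form $\Lambda_l\psi_0$, where $\psi_0$ is supported in $C_0Q$, is Lipschitz in $(x_l,\eta)$, and vanishes for $x_l=0,1$. We also require uniform Lipschitz bounds for $\psi$ and its $\eta$-derivatives up to order $n+3$ over each of the $2^{n-1}$ half-size subcubes. Admissibility is preserved on dividing by a holomorphic function that is bounded below and has bounded derivatives on $C_0Q$.

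For a level $i$ in generation $g$, put $\alpha_i=\varepsilon_g2^{-a}$, where $a\ge1$ is the number of steps to the next marked level.

**Lemma 3.3.** *If $\psi$ is admissible on a small box of level $i$, and $F$ is holomorphic on $D^+$ and continuous up to the boundary, then $|\int F\psi\,d\nu|\lesssim\alpha_i\int|F|\,d\nu$.*

*Proof.* Use the coordinates of the box, and give its cube mass one. Monotone rearrangement in each variable carries Lebesgue measure on the cube to the Cantor measure. It preserves the half-size subcubes and moves points by $O(\alpha_i)$.

The Fourier coefficients of $F$ in $\eta$ have the form $c_\lambda e^{\lambda\cdot(x,\varphi(x))}$. Their $L^1$ norms for the Cantor measure are at most $v^{-1}\int|F|\,d\nu$, where $v$ is the volume of the rescaled torus. Each mode has integral zero against $\psi\,dx\,d\eta$.

For $|\lambda|\le1/\alpha_i$, compare the Cantor and Lebesgue integrals by the rearrangement. For $|\lambda|>1/\alpha_i$, use only the decay of the Fourier transform of $\psi$. In both cases the mode contributes at most
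$$C\alpha_i(1+|\lambda|)^{-n-1}v^{-1}\int|F|\,d\nu .$$
Finally, $v^{-1}\sum_\lambda(1+|\lambda|)^{-n-1}\lesssim1$. ∎

Now fix a $\delta$-accurate window. Constants may depend on $K,K'$ and on a fixed $R$, and $\delta$ is assumed small in terms of these. Write $H=H_\beta$ with $\beta=\bar q^2/q$, and put
$$\Xi=h_{Q_0}\prod_{z\in Z}\big(1-h_{z,1}/h_{z,1}(z)\big).$$
Then $|\Xi|\gtrsim1$ on $U_R$. Since $\Xi$ vanishes on $Z$ and decays at infinity, (W3) gives $\int|\Xi|\,dk'\lesssim1$.

**Lemma 3.4.** *Let $Q$ have depth $a<1/\delta$, with $C_0Q\subset U_R$. For $\psi$ admissible on $Q$ and $\Phi\in A(\mathbb B)$,*
$$\Big|\int\psi\,(|q|^4\Phi-q^3H\Phi)\,dM\Big|\lesssim\alpha_{i+a}\|\Phi\|_\infty\int|h_Q\Xi|\,dk', \tag{3.1}$$
$$\Big|b_0\int\psi\,dk-\int\frac{\psi}{h_Q}q^3H(Jh_Q)\,dM\Big|\le e(Q), \tag{3.2}$$
*where $e(Q)=C\alpha_{i+a}\int|h_Q\Xi|\,dk'+C^{a+1}\delta$. The sum of $e(Q)$ over these boxes is $\lesssim\alpha_{i+a}+C^a\delta$.*

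*Proof.* The function $\Psi=|q|^4\Phi-q^3H\Phi$ belongs to $A(\mathbb B)$, and $|\Psi|\lesssim|q|\|\Phi\|_\infty$. Apply Lemma 3.3 to $h_Q\Xi\,P\Psi$ and $\psi/(h_Q\Xi)$ to get (3.1). For (3.2), use (3.1) with $\Phi=Jh_Q$ and $\psi/h_Q$, followed by (2.2) and (2.3). ∎

## 4. Preservation of scales

Fix a smooth probability density $\Gamma$ on $\mathbb R^n$, supported in $|\eta|\le3$ and positive on $|\eta|\le2$. For $x$ in a cube $I$ of depth $a$, let $p_a(x,\eta)-\kappa$ be the average density of $k$ with respect to $\nu$, formed with the kernel $1_I\Gamma$ at the scale of $I$ about $(x_I,\eta)$. The constant $\kappa=\kappa(n)>0$ is chosen below. Put
$$W(Q)=\kappa+\frac{k(C_0Q)}{\nu(Q)},\qquad \mathcal E(Q)=\Big(\frac1{\nu(Q)}\int_{C_0Q\times\mathbb S}|q|^2|H(Jh_Q)|^2dm\Big)^{1/2}+\frac{e(Q)}{\nu(Q)}.$$
In this section we cross at most two marked levels. Thus a box of depth $a$ has scale $\approx r=2^{-a}$ and measure $\approx r^{2n}$.

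**Lemma 4.1.** *Let $Q$ be as in Lemma 3.4. Any two values of $p_a,p_{a+1}$ on $2Q$ differ by $O(\mathcal E(Q)\sqrt{W(Q)})$. If $r$ is small and $r^{-1/2}Q\subset U_R$, their square roots differ by $O(\widehat{\mathcal E}(Q))$, where*
$$\sum\nu(Q)\widehat{\mathcal E}(Q)\lesssim r^2+\sum\nu(Q)\mathcal E(Q).$$
*The last sum includes the boxes in these enlargements. Inside $C_1Q_0$, the implied constants depend only on $K$.*

*Proof.* The difference of two kernels is a real function $\vartheta$ with Lebesgue integral zero. We claim that it is a bounded linear combination of real and imaginary parts of admissible functions.

A function with zero mean in $x$ for each $\eta$ has the form $\sum\partial_{x_l}\psi_l$, with $\psi_l$ real and vanishing for $x_l=0,1$: subtract its averages one variable at a time and integrate. So we may work modulo such functions.

The $x$-mean of $\vartheta$ is a sum of $\eta$-derivatives of compactly supported smooth functions $B(\eta)$. For $A\in C_c^\infty((0,1)^{n-1})$, the $x$-mean of $L_l(AB)$ is
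$$\Big(\int A\Big)\partial_{\eta_l}B+\Big(\int A\varphi_{x_l}\Big)\partial_{\eta_n}B .$$
Take $l=1$ and $A=\partial_{x_1}A_0$ with a bump $A_0\ge0$. By uniform convexity, this produces $\partial_{\eta_n}B$. Taking $\int A=1$ then produces the other derivatives, which proves the claim.

Since $k$ is real, (3.2) and the Cauchy–Schwarz inequality give the first assertion.

Let $W_t,\mathcal E_t$ be the maxima of $W,\mathcal E$ over the boxes with the same cube as $Q$ and centre in $tQ$. Chaining the first assertion gives, for $\xi\in2Q$,
$$W_t\lesssim p_a(\xi)+t\,\mathcal E_{t+C}\sqrt{W_{t+C}} .$$
Multiply by $2^{-t}$, sum over $t\le r^{-1/2}/3$, and absorb the last factor by the Cauchy–Schwarz inequality. The terminal terms are negligible because $W\lesssim r^{-2n}$. We obtain
$$W(Q)\lesssim p_a(\xi)+\widehat{\mathcal E}(Q)^2,\qquad \widehat{\mathcal E}(Q)=r^2+\sum_{t\le r^{-1/2}/2}2^{-t/4}\mathcal E_t .$$
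If $p_a(\xi)\ge\widehat{\mathcal E}^2$, divide the first assertion by $\sqrt{p_a(\xi)}$. Otherwise all the square roots are $O(\widehat{\mathcal E})$. ∎

For $y\in\mathbb S$, let $E_y$ be the ball of radius $r$ about $y$.

**Lemma 4.2.** *For a suitable choice of $a_K,t_K$, there are $c,C,\ell_0$, depending on $K,K'$, with the following property. Let $\ell\ge\ell_0$ and $r=2^{-\ell}$. Suppose that the generation of the window has $\varepsilon\le c$, that $\alpha_{i+\ell}\le cr$, and that $\delta$ is small in terms of $K,K',\ell$.*

*Then there is a set $\mathcal S$ of pairs $(Q,y)$, where $Q$ has depth $\ell$ and $y$ belongs to an $r$-separated subset of $\{|q|\ge c\}\cap\mathbb S$, such that each $y$ occurs at most $C$ times and*
$$C_0^2Q\subset U_C,\qquad k'(C_0^2Q)\le Cr^{2n},\qquad \sum_{\mathcal S}m(C_0Q\times E_y)\ge c .$$

*Proof. Step 1: the mass stays spread out.* We have $\int_{Q_0}\sqrt{p_0}\,d\nu\ge4c_0$, with $c_0=c_0(n)$ independent of $\kappa$. Take $\sqrt\kappa=c_0/2$.

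For large $a\le\ell$, Lemmas 3.2 and 4.1 and (W1) give
$$\|\sqrt{p_{a+1}}-\sqrt{p_a}\|_{L^1(Q_0,\nu)}\le C_K2^{-a}+O(\alpha_{i+a}+C^a\delta).$$
Choose $a_K$ so that the first terms sum to less than $c_0/3$ over $a\ge a_K$. For $a<a_K$, the first part of Lemma 4.1 and (W2) give the same estimate with $C_Kt_K$ in place of $C_K2^{-a}$. Choose $t_K$ so that these terms also sum to less than $c_0/3$. Since $\sum\alpha_{i+a}\lesssim\varepsilon$, we get
$$\int_{Q_0}\sqrt{p_\ell}\,d\nu\ge3c_0.$$

*Step 2: the density varies along lines.* Remove from $Q_0$ the cubes of a large fixed depth that lie near the $x$-projection of $Z$. By the Cauchy–Schwarz inequality, the remaining set $V_0$ satisfies $\int_{V_0}\sqrt{p_\ell}\,d\nu\ge2c_0$.

Over each cube $I$ of depth $\ell$, translate $\eta$ by $t(e_1,\varphi_{x_1}(x_I))$. This preserves $\nu$ and carries $V_0$ to a set $V_t$. The sets $V_{10},V_{20},\dots,V_{10N}$ are well separated and lie in $U_{CN}$. By (W3), for a large fixed $N$ one of them satisfies $\int_{V_t}\sqrt{p_\ell}\,d\nu\le c_0$.

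Divide this translation into $O(1/r)$ steps and apply Lemma 4.1. It follows that $\sum\nu(Q)\mathcal E(Q)\gtrsim r$, summed over the boxes of depth $\ell$ in a fixed $U_R$. By hypothesis, $\sum e(Q)$ can be absorbed. Hence
$$r^{n-1}\sum_Q\Big(\int_{C_0Q\times\mathbb S}|q|^2|H(Jh_Q)|^2dm\Big)^{1/2}\gtrsim1. \tag{4.1}$$

*Step 3: only comparable scales contribute.* By Lemma 3.2, for a large fixed $L$ we may discard from the integral defining $H$ all shells with $|j-\ell|>L$. What remains is $O(r)$.

Take a maximal $r$-separated set in $\mathbb S$ and a small $t>0$. Call $(Q,y)$ *coupled* if $|Jh_Q(w)|\ge t$ at some $w$ with $1-|w|\ge4^{-\ell-L}$ and $|1-\langle w,y\rangle|\le r^2/t$. By the submean inequality and $\sum|Jh_Q|\lesssim1$, each $y$ is coupled to boundedly many boxes. For an uncoupled pair, the remaining integral is $O(\sqrt t\,r)$ on $E_y$. Thus, for a small fixed $t$, (4.1) gives
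$$r^n\sum_Q\Big(\sum_{y\text{ coupled to }Q}\int_{C_0Q\times E_y}|q|^2dm\Big)^{1/2}\gtrsim1 .$$

By the Cauchy–Schwarz inequality and (W3), the boxes with $k'(C_0^2Q)>Cr^{2n}$ contribute $O(C^{-1/2})$. The points with $|q(y)|<c$ contribute $O((c+r)^{1/2})$. Discard both, and apply the Cauchy–Schwarz inequality once more. ∎

## 5. Proof of Proposition 2.1

*Step 1: atoms.* Put $b(\xi,y)=\beta_y(\{\xi\})$. Apply $PJ=I$ to $h_{\xi,r}$, evaluate at $\xi$, and let $r\to0$. This gives $\int b(\xi,y)\,d\mu_\xi(y)=1$.

The set $\{b\ne0\}$ therefore has positive $m$-measure. Its section over each $y$ is countable, so it is a countable union of Borel graphs. By Lusin's theorem it contains a compact graph $\mathcal K$ over a subset of $\mathbb S$, with $m(\mathcal K)>0$, on which $\theta b$ is continuous and nonzero. Take $K\ge\|J\|+2/\min_{\mathcal K}|b|$, large also in terms of $m(\mathcal K)$.

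*Step 2: many windows.* Let $s=2^{-j}$, and let $y_0$ run through a maximal $s$-separated subset of $\mathbb S$. In the original coordinates, the corresponding functions $q$ satisfy $\sum|q|\lesssim1$, and $|q|\gtrsim1$ within distance $s$ of $y_0$.

For each $y_0$, consider the boxes of level at most $3nj$ with $\omega(Jh_Q)>t_K$, in increasing order of size. Select a box of scale $r$ if its centre is farther than $C_2r$ from all previously selected centres. For any $N\le C_2$ selected boxes we have $\sum|h_Q|\lesssim1$. Indeed, at each point all but one of the main terms are $O(C_2^{-4n})$. Lemma 3.2 then gives $N\lesssim(K/t_K)^{2n}$. Choosing $C_2$ larger than this bound limits the total number of selected boxes.

Let $Z$ consist of their centres. If $\mathcal K$ has a point $(\xi,y)$ with $y$ within distance $s$ of $y_0$, add one such $\xi$ to $Z$.

Take as $Q_0$ the boxes of scale $r\gtrsim2^{-2nj}$ whose distance to $Z$ is comparable to $C_3r$, where $C_3\gg C_2$. For large $j$ they satisfy (W2). There are boundedly many at each level, and the sets $C_1Q_0$ have overlap bounded in terms of $n$.

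Keep only those for which $\mathcal K$ meets the product of $Q_0$ and the $s$-ball about $y_0$. Since $\mathcal K$ is a continuous graph, their scales tend to zero uniformly as $j\to\infty$. These products cover $\mathcal K$ up to measure $O(2^{2nj}2^{-6nj})$, because a ball of radius $t$ has $\nu$-measure $O(t^3)$. The part of $\mathcal K$ in each product has measure at most a constant times the weight.

By Chebyshev's inequality, the data failing (W1) have total weight $O(1/K)$. Also, the sum over all the data of the unnormalized quantities
$$\sum_{t\in\mathbb Z}(1+|t|)^{-2}\,k'\{2^tr\le\operatorname{dist}(\cdot,Z)<2^{t+1}r\}$$
is bounded in terms of $K$. For large $K'$, the data failing (W3) therefore have small total weight. We are left with $(K,K')$-windows covering at least half of $\mathcal K$.

*Step 3: fixed accuracy.* For fixed $\delta'$, the windows that are not $\delta'$-accurate have total weight $o(1)$ as $j\to\infty$. To see this, take $\tilde b=b$ and write $B(\xi,t)$ for a Euclidean ball. For every fixed $t>0$,
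$$|JF(y)-bF(\xi)|\lesssim\|F\|_*\big(|\beta_y|(B(\xi,t)\setminus\{\xi\})+o(1)\big).$$
The first term in parentheses tends to zero in $L^1(m)$ with $t$.

For (2.3), approximate $\theta b$ in $L^1(m)$ by a continuous function agreeing with it on $\mathcal K$. Let $b_0$ be its value at a point of $\mathcal K$ in the window. The functions $|q|1_{U_{1/\delta'}}$ have bounded sum over all windows, so Chebyshev's inequality proves the claim.

*Step 4: avoiding unsuitable levels.* Let $N\ge i_0^2+T$, and suppose the block extends beyond level $6nN$. Call a level $i\le6nN$ *bad* if $i\le\sqrt N$ or if it is within $\sqrt T$ of a marked level. There are $O(\sqrt N+N/\sqrt T)$ bad levels. We claim that for some $j\in[N,2N]$, the windows of bad level have total weight $o(1)$ as $i_0\to\infty$.

Let $\mathcal Q_i$ be a partition of $X$ obtained by making the boxes of level $i$ disjoint. Let $\mathcal P_j$ be nested partitions of $\mathbb S$ into sets of diameter $O(2^{-j})$, boundedly many of which meet any ball of radius $2^{-j}$ [2]. For fixed $a\ll\ell$, put
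$$\mathcal V_i(j)=\sum_{Q\in\mathcal Q_{i+a}}\ \sum_{Q'\in\mathcal Q_{i+\ell}}\ \sum_{E\in\mathcal P_j}\frac{m((Q\cap Q')\times E)^2}{m(Q\times E)} .$$
This is at most $\|m\|$, and no term decreases when $E$ is subdivided.

By Step 3, Lemma 4.2 applies with this fixed $\ell$, apart from windows of total weight $o(1)$. In such a window put $\Sigma=\bigcup_{\mathcal S}C_0Q\times E_y$. In normalized units $m(\Sigma)\gtrsim1$. Choose $a$ so that the sets of $\mathcal Q_{i+a}$ meeting $U_C$ lie in a fixed $U_R$. Consider the terms whose sets meet $\Sigma$.

Only boundedly many pairs $(Q,E)$ occur, and $m(Q'\times E)\lesssim2^{-2n\ell}$. So these terms sum to $O(2^{-2n\ell})$.

Now refine $\mathcal P_j$ to $\mathcal P_{j+\ell}$. Among the new terms meeting $\Sigma$, each pair $(Q,E)$ occurs with boundedly many $Q'$. By the Cauchy–Schwarz inequality, they sum to $\gtrsim m(\Sigma)^2\gtrsim1$. These constants do not depend on $\ell$, so for large $\ell$ the increase is at least a constant times the weight of the window.

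Each term is used by boundedly many windows. The total weight in question is therefore at most
$$o(1)+C\sum_{i\text{ bad}}\big(\mathcal V_i(j+\ell)-\mathcal V_i(j)\big).$$
Averaging over $j\in[N,2N]$ proves the claim, since $T\to\infty$ with $i_0$.

*Step 5: prescribed accuracy.* Take $N_1\ge i_0^2+T$, put $N_{v+1}=N_v^6$, and let $\lambda_v=2^{N_v^{1/3}}$. Let $\mathcal L_v$ be the ball of radius $\lambda_v$ in the Euclidean Lipschitz space of $X\times\mathbb S$. Define
$$b_v=\beta_y(B(\xi,\lambda_v^{-1})),\qquad e_v=\int|\beta_y|\big(B(\xi,\lambda_v^{-1})\setminus B(\xi,\lambda_{v+1}^{-1})\big)\,dm .$$
Let $d_v\ge d_v'$ be the squared $L^2(m)$-distances from $\theta b_v$ to $\mathcal L_v$ and $\mathcal L_{v+1}$. We have $\sum e_v\lesssim1$ and $|d_v'-d_{v+1}|\lesssim\sqrt{e_v}$. Hence some $v\le L$ satisfies $e_v+d_v-d_v'\lesssim L^{-1/2}$.

Let $g_v\in\mathcal L_v$ attain $d_v$. Comparing it with $g_v+t\overline G$ for $|t|\le1$ gives
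$$\Big|\int G(\theta b_v-g_v)\,dm\Big|\lesssim L^{-1/4}\quad\text{if }|G|\le1,\ \|G\|_{\rm Lip}\le\lambda_{v+1}/2. \tag{5.1}$$

Apply Step 4 with $N=N_v$. The remaining windows have scales $2^{-12nN_v}\le r\le2^{-\sqrt{N_v}}$. In each, take $\tilde b=b_v$ and let $b_0$ be the value of $g_v$ at the centre of $Q_0$ and $y_0$.

Split $\beta_y$ at the radii $\lambda_{v+1}^{-1}$ and $\lambda_v^{-1}$. The unnormalized errors in (2.2), for $\|F\|_*\le1$, then have sum at most
$$C_\delta\Big(e_v+\max\big(r^{-2}\lambda_{v+1}^{-1}+r\lambda_v\big)\Big).$$

For (2.3), choose a nearly extremal $G$ of norm one in each window, and add the functions $G|q|^4$ with suitable unimodular coefficients. The sum is bounded by $C_\delta$. Its Lipschitz constant on $X\times\mathbb S$ is at most $C_{\delta,T}2^{CN_v}$, because the gaps separate the parts of $X$ over different cubes. So (5.1) applies. Replacing $g_v$ by the constants $b_0$ costs at most $C_\delta\lambda_v\max(r+s)$.

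We can therefore choose $L$ and $N_1$, in terms of $K,K',T,\delta,i_0$ alone, so that $r\le\delta$ and the windows failing (2.2) or (2.3) have total weight at most $1/i_0$. Finally, $g_v\to\theta b$ in $L^2(m)$ as $i_0\to\infty$. Thus the windows with $|b_0|<1/K$ cover only $o(1)$ of $\mathcal K$. Some window survives, and we may take $i_1=6nN_L+3T$. ∎

## 6. Proof of Proposition 2.2

*Step 1: passing to a limit.* Fix $\varepsilon$ as small as Lemma 4.2 requires. If the proposition fails, there is a sequence of windows, possibly for different $D,P,J$, with $T\to\infty$ and with $\delta\to0$ as fast as we wish.

Let $\ell$ be the depth of the next marked level. Then $\sqrt T\le\ell\le T-\sqrt T$ and $\alpha_{i+\ell}=\varepsilon2^{-T}$. Lemma 4.2 applies with $r=2^{-\ell}$.

For $(Q,y)\in\mathcal S$, take an automorphism fixing $-e_1$ and sending $(1-r^2)y$ to $0$. Let $q_y$ be its composition with $q$. The automorphism identity [12, 2.2.2] gives
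$$|q_y(w)|\approx|q(w)|\Big(\frac{r^2}{|1-\langle w,(1-r^2)y\rangle|}\Big)^{2n},$$
so $\sum_y|q_y|^4\lesssim|q|^4$.

There are $\gtrsim r^{-2n}$ pairs with $m(C_0Q\times E_y)\gtrsim r^{2n}$, and each $Q$ and each $y$ occurs in boundedly many of them. By averaging, one such pair also satisfies
$$\int|h_Q\Xi|\,dk'+\int|\Xi||q_y|^4dm\lesssim r^{2n}. \tag{6.1}$$
By Lemma 3.2, we can require in addition that $\omega(Jh_{Q'})\to0$ for all boxes $Q'$ at bounded depth and distance relative to $Q$.

Pass to the coordinates of $Q$ and of this automorphism, and divide $M$ by $r^{2n}$. Along a subsequence, the domains converge to
$$\Omega=\{\operatorname{Re}\zeta_n>\varphi_*(\operatorname{Re}\zeta')\},\qquad \varphi_*(x)=\text{a quadratic form}+f_*(x_1).$$
Here $f_*''$ is bounded and $\operatorname{Hess}\varphi_*\ge4\gamma$. By (2.1), $f_*''=\varepsilon^2\sigma$ on $(0,1)$.

Restrict the measures to the slab $[0,1]^{n-1}\times\mathbb R^n$. By (6.1) they are locally bounded, and $\mathcal E(Q')\to0$ at every fixed relative depth. By Lemma 4.1, the rescaled measures $k$ converge to a constant multiple of Lebesgue measure.

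Put $q_*=q_y^2$. Let $k_*$ be a limit of the marginals of $|q_*|^4m$, and let $M_*$ be a limit of $q_*^3M$. Since $|q_*|^2\lesssim|q|^4$, both $k_*$ and the marginal of $|M_*|$ have bounded densities. Moreover, $k_*$ is nonzero by the choice of $(Q,y)$ and finite by (6.1).

Let $\mathcal F$ be the algebra spanned by products of $N$ functions $a_{\xi,r}$ for $\Omega$ and a polynomial of weighted degree at most $2N-4n$, where $\zeta'$ has weight $1$ and $\zeta_n$ has weight $2$. Each element is a test function on all sufficiently late domains. Taking limits along an ultrafilter, we get a linear map
$$J:\mathcal F\to H^\infty(\mathbb B),\qquad \|JF\|_\infty\le K\sup_\Omega|F| .$$

Suppose that $F_1F_2=F_3F_4$ in $\mathcal F$, and put $\Delta=JF_1\,JF_2-JF_3\,JF_4$. By (2.2), the corresponding expressions before the limit tend to zero locally in $L^1(|q|m)$.

The proof of Lemma 3.4 works with $q_*$ in place of $q$. From now on, $H$ has symbol $\bar q_*^2/q_*$. Passing to the limit by Lemma 3.1, we obtain
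$$b_0\int\Lambda_1\vartheta\,dk_*=\int\frac{\Lambda_1\vartheta}{h}\,H(Jh-\Delta\Psi)\,dM_* \tag{6.2}$$
with $b_0\ne0$. This holds for all smooth $\vartheta$ compactly supported in the open slab, all $h=h_{\xi,r}$ and all $\Psi\in A(\mathbb B)$. By dilation it holds for $\Psi\in H^\infty(\mathbb B)$.

A nonzero finite measure cannot be invariant under the flow of $L_1$. So we can fix a real $\vartheta$ for which the left side of (6.2) is nonzero. Let $r=2^{-\ell}$ now denote a new small scale. Split $\vartheta$ by a partition of unity at scale $r$, with $O(r^{-2n})$ centres $\xi$. Writing $\Phi_\xi=Jh_{\xi,r}$, we obtain
$$r^{2n-1}\sum_\xi\omega(\Phi_\xi-\Delta\Psi_\xi)\ge c>0 \tag{6.3}$$
for all choices of $\Psi_\xi\in H^\infty(\mathbb B)$.

*Step 2: every $\Delta$ vanishes.* Otherwise $\Delta$ has nonzero boundary values almost everywhere. There are then Lipschitz functions $\beta$ for which $t_\beta=\|1-\beta\Delta\|_{L^{4n}(\mathbb S)}$ is arbitrarily small. Take $\Psi_\xi=\beta\Phi_\xi-H_\beta\Phi_\xi$, so that
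$$\Phi_\xi-\Delta\Psi_\xi=(1-\beta\Delta)\Phi_\xi+\Delta H_\beta\Phi_\xi .$$
The sum of the moduli of these functions is at most $C_\beta$. By Lemma 3.2, the term $j=\ell+v$ in (6.3) is at most $C_\beta2^{-|v|}$. The same lemma gives $r^{2n}\sum\|H_\beta\Phi_\xi\|_\infty\to0$.

For fixed $v$, apply the submean argument of Lemma 3.2 to $p$-th powers, with $p=1$ or $p=4n$. As $r\to0$, the upper limit of this term is at most $C2^{-v}2^{2nv/p}t_\beta$, with $C$ independent of $\beta$. Use $p=1$ for $v<0$ and $p=4n$ for $v\ge0$. Dominated convergence gives $c\le Ct_\beta$, a contradiction.

*Step 3: a holomorphic map.* By (6.3), $Jh\not\equiv0$ for some $h=h_{\xi,r}$. Define meromorphic functions $u_l=J(\zeta_lh)/Jh$. By Step 2, $J(\zeta_lF)=u_lJF$ whenever $F,\zeta_lF\in\mathcal F$. It follows that $J(aF)=a(u)JF$ for every $a=a_{\xi',r'}$.

The functions $a(u)^NJh=J(a^Nh)$ are uniformly bounded, so $|a(u)|\le1$. Letting $r'\to\infty$ gives $\operatorname{Re}\tau_{\xi'}(u)\ge0$ for every $\xi'$. A meromorphic function with nonnegative real part is holomorphic. Hence $u$ is a holomorphic map into $\overline\Omega$. By the maximum principle, it is constant or maps into $\Omega$.

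The quotient $Jh_{\xi,r}/h_{\xi,r}(u)$ does not depend on $\xi,r$. Letting $r\to\infty$ shows that it is bounded by $K$. Thus $|\Phi_\xi|\le K|h_{\xi,r}(u)|$.

By (6.3) and Lemma 3.2, for every small $r$ there are $\gtrsim r^{-2n}$ centres with $M_{\ell+C}(\Phi_\xi)\gtrsim1$. So the points $\xi$ for which some $w$ satisfies
$$1-|w|\ge r^2/C,\qquad|\tau_\xi(u(w))|\le Cr^2 \tag{6.4}$$
occupy measure at least $c'>0$ in a fixed compact subset of the slab. A set of positive measure therefore has this property for arbitrarily small $r$. This is impossible for constant $u$, and otherwise contradicts Proposition 7.1. ∎

## 7. Holomorphic maps into the limit domain

We first define $\sigma$. Put $\sigma_0=0$ and
$$\sigma_j=\sigma_{j-1}+\tfrac14j^{-2/3}(1-\sigma_{j-1}^2)\cos(2\pi8^jx).$$
By induction, $|\sigma_j|<1$, and the frequencies of $\sigma_j-\sigma_{j-1}$ have modulus in $[\frac238^j,\frac438^j]$. Thus $\sigma_j$ converges in $L^2$ to a function $\sigma$ of mean zero, and each $\sigma_j$ is a smooth Fourier truncation of $\sigma$.

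Expand $\log(1\pm\sigma_j)-\log(1\pm\sigma_{j-1})$ to second order. The linear terms have integral zero, and $\sum j^{-4/3}<\infty$. So $-\int\log(1-\sigma_j^2)$ is bounded, and $|\sigma|<1$ almost everywhere.

**Proposition 7.1.** *Let $\Omega$ be as in Section 6, and let $u:\mathbb B\to\Omega$ be holomorphic. The points $\xi$ of the slab for which (6.4) is solvable for arbitrarily small $r$ form a null set.*

*Proof.* Suppose not. Write $w(y,v)=\frac{1-v}{1+v}\,y$ for $y\in\mathbb S$ and $0<v\le1$. By convexity, $\rho\circ u$ is an infimum of positive pluriharmonic functions, one for each tangent plane of $\varphi_*$. Harnack's inequality shows that
$$\lambda(y,v)=v^{-1}\rho(u(w(y,v)))$$
does not decrease as $v$ decreases. In particular, (6.4) forces $1-|w|\approx r^2$.

Apply the Schwarz lemma to $\tau_\xi\circ u$, and let $r\to0$ along a subsequence. For each $\xi$ in question we find $y$ with
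$$|\tau_\xi(u(w(y,v)))|\le Cv\qquad(0<v\le1).$$
For two such pairs take $v\approx|1-\langle y,y'\rangle|$. The Schwarz lemma gives $\operatorname{dist}(\xi,\xi')\lesssim\sqrt v$. So these pairs form the graph of a Lipschitz map $\xi=\pi(y)$, whose image has positive measure in the slab.

For a large constant $C'$ put
$$d(y,v)=\min(\lambda(y,v),C')-\min(\lambda(y,2v),C')\ge0 .$$
Then $\sum_jd(y,4^{-j})\le C'$. We will contradict this by proving
$$\int_{\mathbb S}d(y,4^{-j})\,dy\gtrsim j^{-13/15}. \tag{7.1}$$

Within distance $O(\sqrt v)$ of the domain of $\pi$, the truncation at $C'$ has no effect. For such $y$, use the tangent plane at $\operatorname{Re}u'(w(y,v))$. Harnack's inequality between $v$ and $2v$, together with uniform convexity, gives
$$|\operatorname{Re}u'(w(y,2v))-\operatorname{Re}u'(w(y,v))|^2\lesssim v\,d(y,v). \tag{7.2}$$
Put $A(y)=2\operatorname{Re}u(w(y,v))-\operatorname{Re}u(w(y,2v))$. Taylor's formula and (7.2) yield
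$$|A_n(y)-\varphi_*(A'(y))|\lesssim v\,d(y,v). \tag{7.3}$$

Both boundaries are $2n$-regular, so $\pi$ increases measure by at most a constant factor. By Egorov's theorem, we can restrict it to a set $Y$, still with image of positive measure, such that:

- $d(y,v)\to0$ uniformly on $Y$;
- the numbers $x_1(\pi(y))$ stay away from $0$ and $1$, and are uniformly Lebesgue points of $\sigma$ at which $1-\sigma^2\ge c$.

Take $r=2^{-j}$ and $v=r^2$. Summing (7.2) over the smaller scales gives $A_1=x_1\circ\pi+o(r)$ uniformly on $Y$.

Cover $Y$ by boundedly overlapping balls of radius $r$ centred in $Y$. Those on which $x_1\circ\pi$ oscillates by less than $cr$ have images of total measure $O(c)$. Hence $A_1$ oscillates by $\gtrsim r$ on $\gtrsim r^{-2n}$ of the balls.

Fix one of them, with centre $y_0$. Rescale $\mathbb B$ by an automorphism taking $w(y_0,v)$ to $0$, and rescale $\Omega$ by $S_{\pi(y_0),r}$. The resulting maps are locally uniformly bounded, because $\operatorname{Re}\tau\ge\gamma|\zeta'|^2$ and their values at $0$ are bounded. Thus the rescaled $A$ has uniformly bounded derivatives of every order. On a cube of fixed size, some directional derivative of $A_1$ is bounded below.

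Let $\bar d$ be the mean of $d(\cdot,v)$ over a fixed multiple of the ball. By Fubini's theorem, choose a segment in that direction on which the mean of $d$ is $O(\bar d)$. Parametrize it by $t=A_1$, and subtract the quadratic part of $\varphi_*$ in (7.3). We obtain an interval $I$ of fixed length and a function $g$, with uniformly bounded derivatives of every order, such that
$$\int_I|\tilde f-g|\,dt\lesssim\bar d,\qquad \tilde f''(t)=\varepsilon^2\sigma(x_0+rt),\quad x_0=x_1(\pi(y_0)).$$

Choose $l$ so that $N=2\pi8^lr\approx j^{1/10}$. Then $l\approx j$. Let $\Theta\ge0$ be a smooth bump on $I$. Testing against $(\Theta e^{-iNt})''$ gives
$$\Big|\int\sigma(x_0+rt)\Theta(t)e^{-iNt}dt\Big|\lesssim N^2\bar d+N^{-100}.$$

The only part of $\sigma$ with frequencies in $(8^l/2,\,2\cdot8^l)$ is $\frac18l^{-2/3}(1-\sigma_{l-1}^2)e^{2\pi i8^lx}$. The left side therefore equals
$$\tfrac18l^{-2/3}\int\big(1-\sigma_{l-1}^2(x_0+rt)\big)\Theta(t)\,dt+O(N^{-100}).$$
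By the Lebesgue point property, the last integral is bounded below. Hence $\bar d\gtrsim j^{-2/3}N^{-2}\approx j^{-13/15}$. Summing over the balls proves (7.1). ∎
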